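\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pphi}{\mathbf{\Phi}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A direct proof of the Conley index formula]{A direct proof of the Conley
index formula for the strongly damped wave equation at resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_\infty$ be the union of the bounded orbits of the equation
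$\ddot u=-Au-cA\dot u+\lambda u+F(u)$, where $\lambda$ is an eigenvalue of the
sectorial operator $A$ and $F$ is bounded. Kokocki computed the Conley index of
$K_\infty$ under geometric conditions of Landesman--Lazer type. We give a short,
self-contained proof of his theorem. In suitable linear coordinates a product of
balls is an isolating block for the equation itself, so the index can be read
off from its definition, without continuation or the product formula.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the bounded solutions of the \emph{strongly damped wave
equation}
\begin{equation}\label{pde}
\left\{\begin{aligned}
&u_{tt}=\Delta u+c\Delta u_t+\lambda u+f(x,u), && x\in\Omega,\\
&u=0, && x\in\partial\Omega,
\end{aligned}\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$, with $c>0$ and $f$ bounded. Let
$\lambda_1<\lambda_2<\ldots$ be the Dirichlet eigenvalues of $-\Delta$, let $d_l$
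be the total multiplicity of the first $l$ of them, and let $K_\infty$ be the
union of all bounded orbits. For $\lambda_k<\lambda<\lambda_{k+1}$, Rybakowski
\cite{Ryb84} showed that $K_\infty$ is compact and has Conley index
$\Sigma^{d_k}$. At \emph{resonance}, when $\lambda=\lambda_k$, this set can be
empty or unbounded. Kokocki \cite[Theorem 4.2]{Kok} found two sign conditions
$(G1)$ and $(G2)$, extending those of Landesman and Lazer \cite{LL}, under which
$K_\infty$ is again compact, with index $\Sigma^{d_k}$ and $\Sigma^{d_{k-1}}$
respectively. His theorem applies to the abstract equation
\begin{equation}\label{abs}
\ddot u(t)=-Au(t)-cA\dot u(t)+\lambda u(t)+F(u(t))
\end{equation}
in a Banach space. Our purpose is to prove it, in the same generality, by a
simpler method.

The proof in \cite{Kok} deforms \eqref{abs} into the product of a linear semiflow
and a finite dimensional one. It requires continuity, admissibility and a priori
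bounds for the whole family of deformed equations, and then a separate analysis
of an isolating block for the finite dimensional factor. The conclusion is drawn
from the continuation theorem, the product formula and the formula for the index
of a hyperbolic linear semiflow. The spectral decomposition and the compactness
properties are taken from earlier papers. We know of no other proof, and the same
scheme is followed in the later resonance results \cite{KokRD} and \cite{CK}.

Here the equation is never deformed. We split the phase space into $2k+1$
coordinates and prove one lemma, which says that their norms are strictly
monotone in time when they are large. Applied at a maximum point, the lemma
confines all bounded orbits to a product of balls $N$. Applied on $\partial N$,
it shows that $N$ is an isolating block and identifies its exit set. From Conley
theory we therefore need only the definition of the index. The spectral
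decomposition and the admissibility are proved below from textbook facts.

Two of our coordinates, $w_k$ and $w_{-k}$, are those of
\cite[Section 4.2]{Kok} up to a constant factor, and the way in which $(G1)$ and
$(G2)$ determine the sign of $\frac{d}{dt}|w_k|^2$ is also Kokocki's. Blocks cut
out by inequalities go back to Wa\.zewski \cite{Waz} and to Conley and Easton
\cite{CE}. Renorming a stable semigroup is a standard device, and a block built
from Lyapunov functionals is used for linear hyperbolic semiflows in
\cite[Section I.11]{Ryb}. What we add is that a single such block works for the
full nonlinear resonant equation.

The coordinates are constructed in Section 2, and admissibility is proved in
Section 3. Section 4 contains the index formula, Theorem \ref{main}, with its
proof. In Section 5 we return briefly to \eqref{pde}.

\medskip
\noindent\textbf{Notation and terminology.} For a sectorial operator $A$ on a
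real Banach space $(X,\|\cdot\|)$ with $\re\sigma(A)>0$, we write
$X^\alpha=D(A^\alpha)$ and $\|x\|_\alpha=\|A^\alpha x\|$. Statements about
spectra refer to complexifications. The homotopy type of the pointed $d$-sphere
is $\Sigma^d$.

Let $\Pphi$ be a continuous global semiflow. An \emph{orbit} is a solution
defined on all of $\R$, and $\inv N$ is the union of the orbits lying in $N$. A
closed set $N$ is an \emph{isolating neighborhood} if $\inv N\subset\inter N$. It
is \emph{admissible} if $\{\Pphi(t_n,\zeta_n)\mid n\ge1\}$ is relatively compact
whenever $t_n\to\infty$ and $\Pphi([0,t_n]\times\{\zeta_n\})\subset N$. A point
$\zeta\in\partial N$ has one of the following types if every solution $w$ on an
interval $[-a,b)$, with $a\ge0$, $b>0$ and $w(0)=\zeta$, behaves as indicated
(the middle column is void when $a=0$):
\[
\begin{array}{l|c|c}
 & \text{small } t<0 & \text{small } t>0\\ \hline
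\text{strict egress} & w(t)\in\inter N & w(t)\notin N\\
\text{strict ingress} & w(t)\notin N & w(t)\in\inter N\\
\text{bounce-off} & w(t)\notin N & w(t)\notin N
\end{array}
\]
The strict egress and bounce-off points form the \emph{exit set} $N^-$. The set
$N$ is an \emph{isolating block} if every boundary point has one of these types
and $N^-$ is closed. For an admissible isolating block $N$, the \emph{Conley
index} $h(\Pphi,\inv N)$ is defined as the pointed homotopy type of $N/N^-$,
where $N/\emptyset$ means $N$ with a disjoint base point. It does not depend on
the choice of the block; see \cite{Ryb82} and \cite[Chapter I]{Ryb}.

\section{Spectral decomposition}

Fix $c>0$ and $\alpha\in(0,1)$. As in \cite{Kok}, $A$ is a sectorial operator on
a real Banach space $X$, subject to the following hypotheses.
\begin{itemize}
\item[$(A1)$] $\re\sigma(A)>0$ and the resolvents of $A$ are compact.
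\item[$(A2)$] $X$ is continuously embedded in a Hilbert space
$(H,\<\cdot,\cdot\>_H)$.
\item[$(A3)$] $A$ has a self-adjoint extension in $H$.
\end{itemize}
By compactness, $\sigma(A)$ consists of eigenvalues of finite multiplicity with
no finite accumulation point. By symmetry they are real, say
$0<\lambda_1<\lambda_2<\ldots$, and the spaces $X_i:=\Ker(\lambda_iI-A)$ are
mutually orthogonal in $H$. From now on
\[
\lambda=\lambda_k,\qquad d_l:=\dim X_1+\ldots+\dim X_l,\qquad d_0:=0.
\]
Let $P_i:X\to X_i$ be the $H$-orthogonal projection. It is bounded on $X$ and on
$X^\alpha$, and symmetry gives $P_iAx=\lambda_iP_ix=AP_ix$ for $x\in D(A)$. Put
\[
Q:=I-P_1-\ldots-P_k,\qquad Y:=QX.
\]
The projection $Q$ commutes with $A$, so the restriction $A_Y$ of $A$ to $Y$ has
a compact inverse. Its spectrum therefore consists of eigenvalues, and since
$Y\cap X_i=\{0\}$ for $i\le k$,
\begin{equation}\label{specY}
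\sigma(A_Y)\subset\{\lambda_i\mid i>k\}.
\end{equation}

The phase space of \eqref{abs} is $\E:=X^\alpha\times X$, and the linear part of
the equation is given by
\[
\A(x,y):=(-y,\,A(x+cy)-\lambda x),\qquad
D(\A):=\{(x,y)\in\E\mid x+cy\in D(A)\}.
\]
This operator is sectorial \cite{Mas}. Indeed, in the variables
$(x,\xi)=(x,x+cy)$ it is the sum of the sectorial operator
$(x,\xi)\mapsto(0,cA\xi)$ and an operator bounded from $X^\alpha\times X^\alpha$
to $\E$. The latter has relative bound zero because $\alpha<1$, and such
perturbations preserve sectoriality \cite[Theorem 1.3.2]{Hen}. We write $S(t)$
for the analytic semigroup generated by $-\A$.

On $X_i$ the linear equation has the characteristic polynomial
\[
p_i(\mu):=\mu^2+c\lambda_i\mu+\lambda_i-\lambda .
\]
For $i>k$ its coefficients are positive, so it has no root with $\re\mu\ge0$.
For $1\le i\le k$ it has two real roots $\mu_{-i}<\mu_i$, and
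\begin{equation}\label{signs}
\mu_{-k},\ldots,\mu_{-1}<0,\qquad \mu_1,\ldots,\mu_{k-1}>0,\qquad
\mu_k=0,\qquad \mu_{-k}=-c\lambda .
\end{equation}
The index $j$ will always range over $\{-k,\ldots,k\}$. Define
$L_j:\E\to Z_j$ by
\begin{alignat*}{2}
L_0(x,y)&:=(Qx,Qy), &\qquad Z_0&:=(Y\cap X^\alpha)\times Y,\\
L_j(x,y)&:=P_{|j|}(y-\mu_{-j}x), &\qquad Z_j&:=X_{|j|}\quad\text{for } j\ne0 .
\end{alignat*}
For $j\neq0$ we give $Z_j$ the norm $|\cdot|:=\|\cdot\|_H$.

\begin{proposition}\label{coord}
The maps $L_j$ have the following properties.
\begin{enumerate}
\item[(i)] $L:=(L_{-k},\ldots,L_k)$ is a topological isomorphism of $\E$ onto
$\prod_jZ_j$.
\item[(ii)] $L_0S(t)=S(t)L_0$, and $L_jS(t)=e^{\mu_jt}L_j$ for $j\ne0$.
\item[(iii)] There are a number $\mu_0<0$ and an equivalent norm $|\cdot|$ on
$Z_0$ such that $|S(t)\zeta|\le e^{\mu_0t}|\zeta|$ for $\zeta\in Z_0$, $t\ge0$.
\end{enumerate}
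\end{proposition}

\noindent\textbf{Proof.} (i) The space $\E$ is the topological direct sum of
$Z_0$ and the spaces $X_i\times X_i$, $1\le i\le k$. On $X_i\times X_i$ the map
$(x,y)\mapsto(y-\mu_{-i}x,\,y-\mu_ix)$ is invertible because $\mu_{-i}\ne\mu_i$.

(ii) The projection $L_0$ commutes with $\A$, hence with $S(t)$. If $i=|j|\ne0$,
then $\mu_j+\mu_{-j}=-c\lambda_i$ and $\mu_j\mu_{-j}=\lambda_i-\lambda$. Thus on
the dense set $D(\A)$,
\[
-L_j\A(x,y)=P_i\big((\lambda-\lambda_i)x-(c\lambda_i+\mu_{-j})y\big)
=\mu_jL_j(x,y),
\]
which gives $L_jS(t)=e^{\mu_jt}L_j$.

(iii) Let $\re\mu\ge0$ and $\kappa:=(\lambda-\mu^2)/(1+c\mu)$. For $i>k$ we have
$\lambda_i-\kappa=p_i(\mu)/(1+c\mu)\neq0$, so $A_Y-\kappa I$ is invertible by
\eqref{specY}. With $\xi=x+cy$, the equation $(\mu I+\A)(x,y)=(g_1,g_2)$ in $Z_0$
is equivalent to
\[
(A_Y-\kappa I)\xi=g_2+(\mu+c\kappa)g_1,\qquad
x=\frac{\xi+cg_1}{1+c\mu},\qquad y=\mu x-g_1,
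\]
and so has exactly one solution in $Z_0\cap D(\A)$. Hence the spectrum of $-\A$
on $Z_0$ lies in $\{\re\mu<0\}$. Being closed and contained in a sector, it lies
at a positive distance from the imaginary axis. An analytic semigroup whose
generator has this property decays exponentially \cite[Theorem 4.4.3]{Paz}, so
$\|S(t)\zeta\|_\E\le Me^{\mu_0t}\|\zeta\|_\E$ on $Z_0$ for some $M\ge1$ and
$\mu_0<0$. The required norm is
$|\zeta|:=\sup_{t\ge0}e^{-\mu_0t}\|S(t)\zeta\|_\E$. \hfill$\square$

\section{Compactness properties of the semiflow}

The hypotheses of \cite[Section 4]{Kok} on $F:X^\alpha\to X$ are, after
renumbering, as follows.
\begin{itemize}
\item[$(F1)$] $F$ is locally Lipschitz.
\item[$(F2)$] $F(X^\alpha)$ is bounded in $X$.
\item[$(F3)$] $F$ maps bounded sets to relatively compact sets.
\end{itemize}
A \emph{solution} of \eqref{abs} on an interval $J$ is a continuous map
$w=(u,v):J\to\E$ such that
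\[
w(t)=S(t-s)w(s)+\int_s^tS(t-\tau)\big(0,F(u(\tau))\big)\,d\tau
\qquad\text{for } s<t \text{ in } J.
\]
Under $(F1)$ and $(F2)$ each initial value gives a unique solution on
$[0,\infty)$, and these solutions define a continuous semiflow $\Pphi$ on $\E$
\cite[Sections 3.3 and 3.4]{Hen}. By Proposition \ref{coord}\,(ii), the
coordinates $w_j:=L_jw$ of a solution satisfy
\begin{align}
\dot w_j(t)&=\mu_jw_j(t)+P_{|j|}F(u(t))\qquad\text{for } j\ne0,\label{ode}\\
w_0(t)&=S(t-s)w_0(s)+\int_s^tS(t-\tau)\big(0,QF(u(\tau))\big)\,d\tau .
\label{tail}
\end{align}
Using $(F2)$, fix $m>0$ with $|L_j(0,F(x))|\le m$ for all $j$ and all
$x\in X^\alpha$.

\begin{proposition}\label{compact}
If $B\subset\E$ is closed and bounded, then $B$ is admissible and $\inv B$ is
compact.
\end{proposition}

\noindent\textbf{Proof.} Let $t_n\to\infty$ and
$\Pphi([0,t_n]\times\{\zeta_n\})\subset B$, and fix $T>0$. By $(F3)$ the set
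\begin{equation}\label{set}
\{S(\tau)(0,QF(x))\mid 0\le\tau\le T,\ (x,y)\in B\}
\end{equation}
is relatively compact, so its closed convex hull $C_T$ is compact by Mazur's
theorem. For $t_n\ge T$, formula \eqref{tail} on $[t_n-T,t_n]$ shows that
$L_0\Pphi(t_n,\zeta_n)$ lies within distance
$e^{\mu_0T}\sup_{\zeta\in B}|L_0\zeta|$ of the compact set $T\cdot C_T$. Since $T$
is arbitrary, the sequence $L_0\Pphi(t_n,\zeta_n)$ is totally bounded. The other
coordinates are bounded in finite dimensional spaces, so $B$ is admissible.

Let $K:=\inv B$. Every sequence in $K$ has the form $\Pphi(n,\zeta_n)$ with
$\zeta_n\in K$, so $\overline K$ is compact. Therefore $\Pphi(t,K)=K$ implies
$\Pphi(t,\overline K)=\overline K$ for $t\ge0$. Taking successive preimages under
$\Pphi(1,\cdot)$, we find an orbit in $\overline K\subset B$ through each point
of $\overline K$. Hence $K=\overline K$. \hfill$\square$

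\section{Conley index formula}

Let $V^\alpha:=\{y\in X^\alpha\mid P_ky=0\}$, with the norm $\|\cdot\|_\alpha$.
In the notation of \cite{Kok}, our $X_k$ and $V^\alpha$ are $X_0$ and
$X^\alpha_+\oplus X^\alpha_-$. The geometric conditions are the following.
\begin{itemize}
\item[$(G1)$] Given balls $B_1\subset V^\alpha$ and $B_2\subset X_k$, there is
$R>0$ such that
\[
\<F(x+y),\,x+z\>_H>0
\]
whenever $y\in B_1$, $z\in B_2$, $x\in X_k$ and $\|x\|_H\ge R$.
\item[$(G2)$] The same holds with $\<F(x+y),\,x+z\>_H<0$.
\end{itemize}
In \cite{Kok} these scalar products are required to be $>\rho$ and $<-\rho$,
respectively, for some $\rho>0$. We do not need this margin. The weaker form
above appears in \cite{KokMB}, where the index is stated for an isolated
invariant set without the assertion that it contains all bounded orbits.

\begin{theorem}\label{main}
Assume $(A1)$--$(A3)$, $(F1)$--$(F3)$, $\lambda=\lambda_k$, and one of the
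conditions $(G1)$, $(G2)$. Then the union $K_\infty$ of all bounded orbits of
$\Pphi$ is compact, and $K_\infty=\inv N$ for a closed admissible isolating
neighborhood $N\subset\E$. Moreover,
\begin{enumerate}
\item[(i)] $h(\Pphi,K_\infty)=\Sigma^{d_k}$ under $(G1)$;
\item[(ii)] $h(\Pphi,K_\infty)=\Sigma^{d_{k-1}}$ under $(G2)$.
\end{enumerate}
\end{theorem}

\subsection{Preparation for the proof}

To treat both cases together, put $l:=k$ under $(G1)$ and $l:=k-1$ under $(G2)$.
Call the index $j$ \emph{outgoing} if $1\le j\le l$, and \emph{incoming}
otherwise.

\begin{lemma}\label{mono}
There are numbers $r_{-k},\ldots,r_k>0$ with the following property. Let
$w:J\to\E$ be a solution, let $t_0\in J$, and suppose that $|w_j(t_0)|\ge r_j$.
If $j=k$, suppose also that $|w_i(t_0)|\le r_i$ for $-k\le i<k$. Then, on a
neighborhood of $t_0$ in $J$, the function $|w_j|$ is strictly increasing if $j$
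is outgoing and strictly decreasing if $j$ is incoming.
\end{lemma}

\noindent\textbf{Proof.} Choose $r>\max_{j<k}m/|\mu_j|$ and put $r_j:=r$ for all
$j<k$. From \eqref{tail} and Proposition \ref{coord}\,(iii) we get
\[
|w_0(t)|-|w_0(s)|\le\big(1-e^{\mu_0(t-s)}\big)
\Big(\frac{m}{|\mu_0|}-|w_0(s)|\Big)\qquad\text{for } s<t .
\]
If $|w_0(t_0)|\ge r$, the right side is negative for $s$ near $t_0$. This settles
the case $j=0$.

For $j\ne0$, equation \eqref{ode} gives
\begin{equation}\label{der}
\frac12\frac{d}{dt}|w_j|^2=\mu_j|w_j|^2+\<P_{|j|}F(u),w_j\>_H .
\end{equation}
The right side is continuous in $t$, so it suffices to find its sign at $t_0$.
If $j\ne k$, this is the sign of $\mu_j$, because $|\mu_j|\,|w_j(t_0)|>m$. By
\eqref{signs} it is the required one.

It remains to choose $r_k$ and to treat $j=k$. At time $t_0$ set
\[
x:=P_ku=\frac{w_k-w_{-k}}{c\lambda},\qquad
y:=u-x=Qu+\sum_{i=1}^{k-1}\frac{w_i-w_{-i}}{\mu_i-\mu_{-i}},\qquad
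z:=\frac{w_{-k}}{c\lambda}.
\]
Since $Qu$ is the first component of $w_0$ and $|w_i|\le r$ for $-k\le i<k$, the
vectors $y$ and $z$ lie in balls $B_1\subset V^\alpha$ and $B_2\subset X_k$
determined by $r$. Let $R$ correspond to these balls in $(G1)$ or $(G2)$, and put
$r_k:=c\lambda R+r$. Then $|w_k|\ge r_k$ implies $\|x\|_H\ge R$. As $\mu_k=0$ and
$w_k=c\lambda(x+z)$, the right side of \eqref{der} equals
\[
c\lambda\,\<F(x+y),\,x+z\>_H ,
\]
which is positive under $(G1)$ and negative under $(G2)$. \hfill$\square$

\subsection{Proof of Theorem \ref{main}}

Define
\[
N:=\{\zeta\in\E\mid |L_j\zeta|\le r_j\ \text{ for } -k\le j\le k\}.
\]
By Proposition \ref{coord}\,(i), $N$ is closed and bounded, and its interior is
given by the strict inequalities. By Proposition \ref{compact}, $N$ is
admissible.

\medskip
\noindent\textbf{Step 1.} \emph{All bounded orbits lie in $\inter N$.} A bounded
orbit is contained in $K:=\inv B$ for some closed ball $B$, and $K$ is compact.
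For each $j$, the maximum of $|L_j\zeta|$ over $\zeta\in K$ is attained at a
point $w(0)$, where $w$ is an orbit in $K$. The function $|w_j|$ then has a
maximum at $t=0$, so it is not strictly monotone near $0$. By Lemma \ref{mono},
applied first to all $j<k$ and then to $j=k$, this maximum is less than $r_j$.
Thus $K\subset\inter N$. Since $N$ is bounded, it follows that
$K_\infty=\inv N\subset\inter N$, and this set is compact by Proposition
\ref{compact}.

\medskip
\noindent\textbf{Step 2.} \emph{$N$ is an isolating block.} Let
$\zeta\in\partial N$, and call $j$ \emph{active} if $|L_j\zeta|=r_j$. At least
one index is active. Along a solution $w$ with $w(0)=\zeta$, the strict
inequalities for inactive indices persist for small $|t|$, while Lemma
\ref{mono} applies to every active index. Hence $\zeta$ is a strict egress point
if all active indices are outgoing, a strict ingress point if all are incoming,
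and a bounce-off point if both kinds occur. So the exit set is
\[
N^-=\{\zeta\in N\mid |L_j\zeta|=r_j\ \text{ for some } 1\le j\le l\},
\]
which is closed.

\medskip
\noindent\textbf{Step 3.} \emph{The index.} Let $D$ be the product of the closed
balls of radius $r_j$ in $Z_j$ over the outgoing $j$, and let $C$ be the
corresponding product over the incoming $j$. The map $L$ identifies $(N,N^-)$
with $(D\times C,\partial D\times C)$. Contracting $C$ linearly to $0$ shows that
this pair is homotopy equivalent to $(D,\partial D)$. Now $D$ is a compact convex
body in the $d_l$-dimensional space $X_1\times\ldots\times X_l$, so
$D/\partial D$ is a $d_l$-sphere. This includes the case $l=0$, where $D$ is a
point and $\partial D=\emptyset$. By the definition of the index,
$h(\Pphi,K_\infty)=\Sigma^{d_l}$, which proves (i) and (ii). \hfill$\square$

\begin{remark}
The separability of $X$, assumed in \cite{Kok}, was not used. Hypothesis $(F3)$
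can also be omitted, as it served only to make the set \eqref{set} relatively
compact. Indeed, $D(A)$ is compactly embedded in $X^\alpha$
\cite[Theorem 1.4.8]{Hen}, so by $(F2)$ and \eqref{specY} the vectors
$q(x):=((A_Y-\lambda I)^{-1}QF(x),0)$ form a relatively compact subset of $\E$.
For $\tau\ge\varepsilon>0$ we have
\[
S(\tau)(0,QF(x))=S(\tau-\varepsilon)\,\A S(\varepsilon)\,q(x),
\]
and $\A S(\varepsilon)$ is bounded by analyticity. Thus the part of \eqref{set}
with $\tau\ge\varepsilon$ is relatively compact. The remaining part contributes
at most $m\varepsilon$ to the norm of the integral in \eqref{tail}. Since
$\varepsilon$ is arbitrary, total boundedness follows as in Proposition
\ref{compact}.
\end{remark}

\section{Application}

For completeness we recall how Theorem \ref{main} yields the Landesman--Lazer
criterion of \cite[Section 5]{Kok} for \eqref{pde}. Take $X=L^p(\Omega)$ with
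$2\le p<\infty$, $H=L^2(\Omega)$, and $A=-\Delta$ with Dirichlet conditions, so
that $(A1)$--$(A3)$ hold. Let $f(x,s)$ be continuous, bounded, and Lipschitz in
$s$ uniformly in $x$. Then $F(u):=f(\cdot,u(\cdot))$ is bounded and Lipschitz on
$X$, and it satisfies $(F1)$--$(F3)$ because $X^\alpha$ is compactly embedded in
$X$.

\begin{theorem}
Let $\lambda=\lambda_k$, suppose that the limits
$f_\pm(x):=\lim_{s\to\pm\infty}f(x,s)$ exist, and put
\[
\Lambda(\varphi):=\int_{\{\varphi>0\}}f_+\varphi\,dx
+\int_{\{\varphi<0\}}f_-\varphi\,dx .
\]
If $\Lambda>0$ on $X_k\setminus\{0\}$, then $h(\Pphi,K_\infty)=\Sigma^{d_k}$. If
$\Lambda<0$ on $X_k\setminus\{0\}$, then $h(\Pphi,K_\infty)=\Sigma^{d_{k-1}}$.
\end{theorem}

\noindent\textbf{Proof.} If $(G1)$ fails, there are $\varphi_n\in X_k$ with
$a_n:=\|\varphi_n\|_H\to\infty$ and sequences $(y_n)$, $(z_n)$ bounded in $H$
such that $\<F(\varphi_n+y_n),\varphi_n+z_n\>_H\le0$. Along a subsequence,
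$(\varphi_n+y_n)/a_n$ and $(\varphi_n+z_n)/a_n$ converge in $H$ and almost
everywhere to the same unit vector $\varphi\in X_k$. Dividing the inequality by
$a_n$ and using dominated convergence, we obtain $\Lambda(\varphi)\le0$. So
$\Lambda>0$ implies $(G1)$. The same argument with the opposite signs shows that
$\Lambda<0$ implies $(G2)$, and Theorem \ref{main} applies. \hfill$\square$

\end{document}
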